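# Bernstein–von Mises theorems and efficient estimation in the Shape Invariant Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ noisy copies of a shape $f^0$, each translated by a random shift of unknown density $g^0$, and we find the limiting form of the posterior distribution. The shift law has a Dirichlet prior, and the prior on the shape has $K_n$ frequencies. The posterior of the shape is asymptotically Gaussian in total variation. It is centred at the nonparametric maximum likelihood estimator, and its covariance is the inverse of the efficient information. If $g^0$ is positive and of class $C^\nu$ with $\nu>2$, this holds for every $K_n=o(\log n/\log\log n)$, with no smoothness assumption on $f^0$. It fails when $K_n\ge(1+\varepsilon)\log n/\log\log n$.

Credible bands have exact asymptotic coverage. Every Fourier coefficient of $f^0$ and $g^0$ is estimated at rate $\sqrt n$ with the locally minimax variance. The Gaussian limit extends to a finite-dimensional signal with trivial stabiliser under any compact Lie group.

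## 1. Introduction

The Shape Invariant Model (SIM) describes a sample of curves as noisy copies of one shape $f^0$, each translated by an unobserved shift with law $g^0$. It is the simplest of the deformable template models used in imaging and biology [AAT07], and it is also studied under the name of multi-reference alignment.

Bigot and Gadat [BG10] found minimax rates when $g^0$ is known. Bontemps and Gadat [BG13a, BG13b] treated an unknown $g^0$ by Bayesian methods. They obtained polynomial contraction around the law of the curves and logarithmic contraction around $f^0$ and $g^0$. Their rate for the first Fourier coefficient is no better than $n^{-1/8}$. In [BG13b] they also give up the Dirichlet prior, because their argument needs smooth draws of $g$. Later work gives rates in terms of the noise level, the dimension or the smoothness [ABL19, BRW20, DFZ24, ALSS25]. It also studies the Fisher information for uniform rotations [FLS24] and the efficiency of moment methods at high noise [BBE26].

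Rates do not tell whether credible sets can be trusted, or whether the posterior makes the best use of the data. These questions call for a Bernstein–von Mises theorem. The SIM is a semiparametric mixture in the sense of Kiefer and Wolfowitz [KW56], and few such results are known for these models. The closest are those of van der Vaart [vdV96] for maximum likelihood and of Franssen, Nguyen and van der Vaart [FNV24] for the posterior. Their examples, such as frailty and errors-in-variables models, have explicit least favourable submodels. None is available in the SIM. The shifts are recovered through a severely ill-posed operator, and the efficient score is only known to be a limit of scores.

We prove a Bernstein–von Mises theorem, and the efficiency of maximum likelihood, without such a submodel. To our knowledge neither was known in the SIM with a nonparametric shift law, even for a band-limited shape. The main step uses the symmetry of the model to approximate the efficient score, at a quantified rate, by perturbations that leave the Dirichlet prior almost unchanged.

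Several tools are borrowed:

- The change of variables under the posterior follows [Cas12, BK12, CR15].
- Hermite expansions were used for this model in [BRW20].
- The banded approximation of an inverse is the argument of [DMS84].
- The tilting formula for the Dirichlet process comes from [TVY01].
- The prior mass bound follows the moment matching of [GvdV01].

Gaussian limits in growing dimension were studied in [Bon11], and sieves that stay exactly specified in [GRV18].

Section 2 gives the model, the prior and the results. Section 3 proves contraction, Section 4 the Gaussian limits, and Section 5 the lower bounds.

## 2. Model, notations and main results

### 2.1. Statistical settings

**Shape Invariant Model.** Let $\mathbb T=\mathbb R/\mathbb Z$ and $e_k(\tau)=e^{-2\pi \mathrm ik\tau}$. We observe
$$dY_i(x)=f^0(x-\tau_i)\,dx+dW_i(x),\qquad i=1,\dots,n .$$
The $W_i$ are independent standard complex Brownian motions. The $\tau_i$ are i.i.d. with density $g^0$ and independent of the $W_i$. The Fourier coefficients of the curves are
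$$Y_{i,k}=\theta_k(f^0)e_k(\tau_i)+\xi_{i,k},$$
with independent $\xi_{i,k}\sim\mathcal N_{\mathbb C}(0,1)$. As in [BG13b], the origin is fixed by requiring $\theta_1(f^0)>0$. Given $B\ge2$ and $\nu>1$, we assume that $(f^0,g^0)$ belongs to
$$\mathcal C=\{(f,g):\ \|f\|_{L^2}\le B,\ \ \theta_1(f)\ge1/B,\ \ \|g\|_{C^\nu}\le B,\ \ g\ge1/B\}.$$

**Mixture model.** We keep the frequencies $|k|\le K$, where $K=K_n\ge1$ satisfies
$$K=o(\log n/\log\log n),\qquad K=O((\log n)^{\kappa})\ \text{ for some }\kappa<\nu-1. \tag{2.1}$$
The second condition follows from the first when $\nu>2$.

A vector $\theta=(\theta_k)_{|k|\le K}$ with $\theta_1$ real is viewed as a point of $\mathbb R^d$, where $d=4K+1$. The true vector is $\theta^0$, and $(\theta\bullet\tau)_k=\theta_ke_k(\tau)$. Let $\gamma$ be the standard Gaussian law on $\mathbb C^{2K+1}$, and $\|\cdot\|_r$ the norm of $L^r(\gamma)$. For a measure $\mu$ on $\mathbb T$, with total variation $|\mu|$, put
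$$L_x(y)=e^{2\Re\langle x,y\rangle-\|x\|^2},\qquad p_{\theta,\mu}=\int L_{\theta\bullet\tau}\,d\mu(\tau),\qquad c_j(\mu)=\int e_j\,d\mu .$$
Densities are identified with measures. The retained coordinates of a curve, again written $Y_i$, have law $P^0=p^0\gamma$ with $p^0=p_{\theta^0,g^0}$. This is exact for every $f^0$.

**Efficient information.** Write $A\mu=p_{\theta^0,\mu}$, and let $\dot A_v\mu$ be the derivative of $\theta\mapsto p_{\theta,\mu}$ at $\theta^0$ in the direction $v\in\mathbb R^d$. Let $\mathbb H$ be the Hilbert space with the Fisher norm
$$\|q\|_F^2=\int|q|^2/p^0\,d\gamma .$$
The nuisance space $\mathcal N$ is the closure of $\{A\mu:\mu(\mathbb T)=0\}$, and $\mathsf P_F$ is the orthogonal projection onto it. The efficient score $\tilde q_v/p^0$ and the efficient information $I_K$ are given by
$$\tilde q_v=(1-\mathsf P_F)\dot A_vg^0,\qquad v^{\top}I_Kv=\|\tilde q_v\|_F^2 .$$
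The matrix $I_K$ is invertible by Lemma 3.4.

### 2.2. Bayesian prior

Under the prior $\Pi$, the shape and the shift law $G$ are independent.

- The Fourier coefficients of the shape vanish for $|k|>K$. The others have a density $\pi$ on $\Theta=\{\theta:\|\theta\|\le2B,\ \theta_1\ge0\}$, and $\log\pi$ is Lipschitz with constant at most $\log n$. Uniform laws and restricted Gaussian laws with a fixed variance qualify.
- $G$ is a Dirichlet process whose base measure $\alpha$ is fixed, finite, and has a density bounded below.

On the support of this prior, the log-likelihood of the whole curves is, up to a constant,
$$\ell_n(\theta,G)=\sum_{i}\log (p_{\theta,G}/p^0)(Y_i).$$
Let $(\hat\theta,\hat G)$ be any measurable maximiser of $\ell_n$ over $\Theta$ and all probability measures $G$.

### 2.3. Main results

Theorems 2.1 to 2.3 assume (2.1), and all their limits are uniform over $\mathcal C$. We set
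$$R=\sqrt K\log n,\qquad \mathcal U(x)=\{(\theta,G):\sqrt n\,\|p_{\theta,G}-p^0\|_F\le x\}.$$

**Theorem 2.1.** *With probability tending to one, $\Pi(\mathcal U(R)^c\mid Y)\le e^{-R^2/4}$ and $(\hat\theta,\hat G)\in\mathcal U(R)$.*

The next theorem is the main result. Here $Z$ is standard Gaussian in $\mathbb R^d$.

**Theorem 2.2.**

*(i) In probability,*
$$d_{TV}\Big(\Pi(\theta\in\cdot\mid Y),\ N\big(\hat\theta,\ n^{-1}I_K^{-1}\big)\Big)\longrightarrow0 .$$

*(ii) Uniformly over convex sets $E\subset\mathbb R^d$,*
$$\mathbb P\big(\sqrt n\,I_K^{1/2}(\hat\theta-\theta^0)\in E\big)-\mathbb P(Z\in E)\longrightarrow0 .$$

*(iii) Let $\|\cdot\|_{(n)}$ be any nonzero deterministic seminorm, and let $r_n$ be the posterior quantile of order $1-\beta\in(0,1)$ of $\|\theta-\hat\theta\|_{(n)}$. Then $\mathbb P(\|\theta^0-\hat\theta\|_{(n)}\le r_n)\to1-\beta$.*

With the supremum norm, (iii) gives exact simultaneous bands for the projection of $f^0$ on the retained frequencies.

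We turn to the Fourier coefficients of both unknowns. Fix a nonconstant functional
$$\chi(f,g)=\lambda(\theta)+\int\phi\,dg,$$
where $\lambda$ is real-linear in the coefficients $|k|\le K_0$ and $\phi$ is a real trigonometric polynomial. For $K\ge K_0$, define
$$V_K(f^0,g^0)=\sup_{v,\ \mu(\mathbb T)=0}\frac{(\lambda(v)+\int\phi\,d\mu)^2}{\|\dot A_vg^0+A\mu\|_F^2}. \tag{2.2}$$
Write $\chi^0=\chi(f^0,g^0)$ and $\hat\chi=\chi(\hat\theta,\hat G)$.

**Theorem 2.3.** *The sequence $V_K$ decreases to a limit $V\in(0,\infty)$. If $K_n\ge K_0$, then $\sqrt{n/V_{K_n}}\,(\hat\chi-\chi^0)$ converges in law to $N(0,1)$. The posterior law of $\sqrt{n/V_{K_n}}\,(\chi-\hat\chi)$ converges weakly to $N(0,1)$, in probability.*

Moment estimators also reach the rate $\sqrt n$, through the identities (3.6) below. The point of Theorem 2.3 is the variance, which Theorem 2.5 shows to be optimal.

The method also applies to other groups, such as rotations of volumes or of landmark configurations.

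**Theorem 2.4.** *Let $\Gamma\subset O(M)$ be a compact Lie group with $1\le\dim\Gamma<M$. Let $Y_i=\tau_i\theta^0+\xi_i$ in $\mathbb R^M$, with $\xi_i\sim N(0,\sigma^2\mathrm{Id})$ and $\sigma$ known. Assume that:*

- *$\theta^0$ has trivial stabiliser;*
- *the $\tau_i$ have a positive density $g^0\in C^\nu(\Gamma)$, with $\nu>(1+\dim\Gamma)/2$;*
- *$\Theta$ is a compact convex set of dimension $M-\dim\Gamma$ with $\theta^0$ in its relative interior, and it meets the orbit of $\theta^0$ only at $\theta^0$, transversally.*

*Give $\theta$ a positive Lipschitz prior density on $\Theta$. Give $G$ an independent Dirichlet prior whose base density is bounded below. Then the conclusions of Theorem 2.2 hold at $(\theta^0,g^0)$.*

The last result shows that the variance $V$ and the order of $K$ in (2.1) cannot be improved.

**Theorem 2.5.**

*(i) Let $(f^0,g^0)$ satisfy the inequalities defining $\mathcal C$ strictly, and let*
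$$\mathcal O_\varepsilon=\{(f,g)\in\mathcal C:\|f-f^0\|_{L^2}+\|g-g^0\|_\infty\le\varepsilon\}.$$
*Let $w$ be bounded, continuous, even and nondecreasing on $\mathbb R_+$. Then*
$$\lim_{\varepsilon\to0}\ \liminf_{n\to\infty}\ \inf_{T_n}\ \sup_{\mathcal O_\varepsilon}\ \mathbb E\,w\big(\sqrt n(T_n-\chi)\big)=\int w\,dN(0,V),$$
*where $T_n$ ranges over all estimators based on the whole curves. If $K_n\to\infty$ and (2.1) holds, then $\hat\chi$ attains this value.*

*(ii) Let $f^0(x)=e^{2\pi\mathrm ix}$, $g^0=1$ and $K\ge(1+\varepsilon)\log n/\log\log n$. Then the distance in Theorem 2.2(i) tends to one, whatever the centring.*

## 3. Contraction rate of the posterior distribution

Throughout, $n$ is large, and constants and $o(1)$ terms are uniform over $\mathcal C$. Put
$$m=\lceil20\log n/\log\log n\rceil .$$
Then $m!=n^{20+o(1)}$, while $C^m$ and $K!$ are $n^{o(1)}$. We write $x\preceq y$ for $x\le n^{o(1)}(y+n^{-5})$. This relation is transitive.

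### 3.1. A quadratic expansion of the likelihood

By Jensen's inequality, $1/p^0(y)\le e^{B^2-2\Re\langle x,y\rangle}$ for some $x$ with $\|x\|\le B$. So $1/p^0$ is bounded in every $L^r(\gamma)$, and for $2\le r<\infty$,
$$\|q\|_1\le\|q\|_F\le\|q/p^0\|_{L^r(P^0)}\le C_r\|q\|_{2r}. \tag{3.1}$$
In particular $x\mapsto L_x\in\mathbb H$ has bounded first and second derivatives on $\{\|x\|\le2B\}$.

We also use Gaussian hypercontractivity [Jan97, Chapter 5]. For $r<\infty$ and any polynomial $Q$ of degree at most $k$, in any dimension,
$$\|Q\|_r\le C_r^k\|Q\|_1. \tag{3.2}$$

Let $q^{(k)}$ be the component of degree $k$ in the Hermite expansion of $q$. Let $\mathcal Q$ be the set of $q$ such that
$$\|q^{(k)}\|_2\le n^2(6B)^k/\sqrt{k!}\qquad\text{for all }k .$$
The component $L_x^{(k)}$ is a linear isometric image of $(\sqrt2x)^{\otimes k}/\sqrt{k!}$. Hence $\mathcal Q$ contains any sum of boundedly many terms $p_{\theta,\mu}$ and $\dot A_v\mu$ with $\|\theta\|\le2B$, $|\mu|\le n$ and $\|v\||\mu|\le n$. The next two lemmas are only applied to such sums.

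**Lemma 3.1.** *For fixed $r<\infty$ and $q\in\mathcal Q$, $\ \|q\|_r+\|q/p^0\|_{L^r(P^0)}\preceq\|q\|_1$.*

*Proof.* Let $q'$ be the part of $q$ of degree at most $m$. By (3.2),
$$\|q-q'\|_r\le n^2\sum_{k>m}\frac{C_r^k}{\sqrt{k!}}\le n^{-7},\qquad \|q'\|_r\le n^{o(1)}\|q'\|_1 .$$
Now use (3.1). ∎

So on $\mathcal Q$ the norms $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_F$ are equivalent in the sense of $\preceq$. Define
$$W_n(q)=n^{-1/2}\sum_i\Big\{(q/p^0)(Y_i)-\int q\,d\gamma\Big\},$$
so that $\mathbb EW_n(q)^2\le\|q\|_F^2$.

**Lemma 3.2.** *With probability tending to one, the following holds for all real $q\in\mathcal Q$. First, $|W_n(q)|\preceq\|q\|_F$. Second, if $\int q\,d\gamma=0$ and $\|q\|_F\le n^{-2/5}$, then*
$$\sum_i\log(1+q/p^0)(Y_i)=\sqrt n\,W_n(q)-\frac n2\|q\|_F^2+O(n^{-1/6}). \tag{3.3}$$

*Proof.* Let $H_k^2$ be the sum of the squares of the normalised Hermite polynomials of degree $k$. Then $\|H_k\|_2^2\le2^{k+4K+2}$. With $q'$ as above, Cauchy–Schwarz gives on $\mathcal Q$
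$$|q-q'|\le H:=n^2\sum_{k>m}\frac{(6B)^kH_k}{\sqrt{k!}},\qquad\int H\,d\gamma\le n^{-8+o(1)}.$$
Thus $\sum_i(H/p^0)(Y_i)\le n^{-6}$ with probability tending to one.

Let $Q_1,\dots,Q_N$ be an $F$-orthonormal basis of the real polynomials of degree at most $m$. Then $N\le2^{m+4K+2}=n^{o(1)}$. By (3.1) and (3.2), each $u_j=Q_j/p^0$ has $L^r(P^0)$-norm at most $C_r^m$. By Markov's inequality, with probability tending to one,
$$\max_j|W_n(Q_j)|\le n^{o(1)},\qquad\max_{i,j}|u_j(Y_i)|\le n^{1/100},$$
$$\max_{j,l}\Big|\sum_i(u_ju_l)(Y_i)-n1_{j=l}\Big|\le n^{1/2+o(1)}.$$
Expanding $q'$ in this basis proves the first claim.

If $\|q\|_F\le n^{-2/5}$, the same expansion shows that $u=q/p^0$ satisfies
$$\max_i|u(Y_i)|\le n^{-0.39+o(1)},\qquad\sum_iu(Y_i)^2=n\|q\|_F^2+O(n^{-0.3+o(1)}).$$
The second order expansion of $\log(1+u)$ then leaves a remainder $n^{-0.19+o(1)}$. ∎

From now on we work on the event of Lemma 3.2.

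### 3.2. Linearisation of the model

Put $b_j=|\theta^0_j|^2+|\theta^0_{-j}|^2$ for $|j|\le K$, and $b_j=0$ otherwise. Put $a=\sum_{l\ge0}b^{*l}/l!$, with convolution powers on $\mathbb Z$. Since $\int L_xL_{x'}\,d\gamma=e^{2\Re\langle x,x'\rangle}$,
$$\|A\mu\|_2^2=\sum_ja_j|c_j(\mu)|^2 .$$
The sequence $a$ is nonnegative and symmetric. From $b_1\ge B^{-2}$ and $\sum_jb_j\le2B^2$ we get
$$a_j\ge\frac{B^{-2|j|}}{|j|!},\qquad\sum_{|j|>Km}a_j\le n^{-19}. \tag{3.4}$$
Since $a*a=\sum_l2^lb^{*l}/l!$, there are $\rho_j\ge0$ such that
$$a_ja_l\le(a*a)_{j+l}\le2^ma_{j+l}+\rho_{j+l},\qquad\sum_j\rho_j\le n^{-19}. \tag{3.5}$$

**Lemma 3.3.** *If $|\mu|\le C$ and $\|v\|\le1$, then*
$$\sqrt{a_j}\,\|A(e_j\mu)\|_F\preceq\|A\mu\|_F,\qquad\|\dot A_v\mu\|_F\preceq\|A\mu\|_F .$$

*Proof.* We have $c_l(e_j\mu)=c_{j+l}(\mu)$. So (3.5) gives
$$a_j\|A(e_j\mu)\|_2^2\le2^m\|A\mu\|_2^2+Cn^{-19},$$
and Lemma 3.1 gives the first claim. Next,
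$$\dot A_v\mu=\sum_{|k|\le K}\big(v_k\bar y_kA(e_k\mu)+\bar v_ky_kA(e_{-k}\mu)\big)-2\Re\langle v,\theta^0\rangle A\mu .$$
By (3.4), $a_k\ge n^{-o(1)}$ for $|k|\le K$. Bound the $L^1(\gamma)$-norm of the right side by Cauchy–Schwarz, and apply Lemma 3.1. ∎

**Lemma 3.4.** *For all $v$, $\ \|v\|\le n^{o(1)}\|\tilde q_v\|_F$. Moreover, suppose that $\|p_{\theta,G}-p^0\|_F\le\varrho$, where $n^{-1/2}\le\varrho\le n^{-2/5}$. Then*
$$\|\theta-\theta^0\|+\|A(G-g^0)\|_F\le n^{o(1)}\varrho,$$
$$\|p_{\theta,G}-p^0-\dot A_{\theta-\theta^0}g^0-A(G-g^0)\|_F\le n^{o(1)}\varrho^2 .$$

*Proof.* Put $\psi_1=|y_1|^2-1$, $\ \psi_k=y_k\bar y_1^k$ for $k\ge2$, and $\psi_k=y_ky_1^{|k|}$ for $k\le0$. For every $\mu$ and $j\ge0$,
$$\int\psi_k\,p_{\theta,\mu}\,d\gamma=\mu(\mathbb T)\,\theta_k\theta_1^{|k|},\qquad\int y_1^j\,p_{\theta,\mu}\,d\gamma=\theta_1^j\,c_j(\mu). \tag{3.6}$$
By (3.2), $\|\psi_k\|_{L^2(P^0)}\le C^K\sqrt{K!}=n^{o(1)}$. Hence $|\int\psi_kq\,d\gamma|\le n^{o(1)}\|q\|_F$ for all $q\in\mathbb H$.

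For $q=\tilde q_v$, this integral is the derivative of $\theta_k\theta_1^{|k|}$ along $v$, because $\psi_k$ annihilates $\mathcal N$. Solving first for $v_1$ and then for the other $v_k$ proves the first claim. Taking $q=p_{\theta,G}-p^0$ bounds $\theta-\theta^0$ in the same way.

Finally, with $v=\theta-\theta^0$, Taylor's formula gives $p_{\theta,G}=AG+\dot A_vG+O(\|v\|^2)$ in $\mathbb H$. This bounds $A(G-g^0)$. Lemma 3.3 then bounds $\dot A_v(G-g^0)$. ∎

**Proof of Theorem 2.1.** Let $q=p_{\theta,G}-p^0$.

*Far from the truth.* On the part of $\mathcal Q$ where $\int q\,d\gamma=0$ and $\|q\|_F=n^{-2/5}$, the left side of (3.3) is at most $-n^{1/5}/4$. That side is concave in $q$ and vanishes at $0$. So $\ell_n(\theta,G)\le-n^{1/5}/4$ whenever $\|q\|_F\ge n^{-2/5}$.

*Near the truth.* Let $\|q\|_F\le n^{-2/5}$. By Lemma 3.4 and (3.4), $q$ is within $n^{-4/5+o(1)}$ of the real span of the $\dot A_vg^0$ and of the real and imaginary parts of the $Ae_j$, $0<|j|\le Km$. This space has dimension $O(Km)=o(R^2)$.

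On its unit ball, the supremum of $W_n^2$ has expectation at most its dimension. So the supremum of $|W_n|$ is at most $R/10$ with probability tending to one. With $x=\sqrt n\|q\|_F$, Lemma 3.2 gives
$$\ell_n(\theta,G)\le Rx/10-x^2/2+o(1).$$
Hence $\ell_n\le-R^2/3$ outside $\mathcal U(R)$. As $\ell_n(\theta^0,g^0)=0$, the maximiser lies in $\mathcal U(R)$.

*Prior mass.* By Carathéodory's theorem, some probability $G^*$ with $N\le2Km+1$ atoms has the same coefficients $c_j$ as $g^0$ for $|j|\le Km$. By (3.4) and Lemma 3.1, $\|A(G^*-g^0)\|_F\le n^{-4}$.

In the stick-breaking representation of $G$, require the first $N$ locations and the first $N$ beta variables to be within $n^{-3}$ of those of $G^*$. Require also $\|\theta-\theta^0\|\le n^{-3}$. This event has prior probability at least $e^{-CN\log n}=e^{-o(R^2)}$. On it, $\|q\|_F\le n^{-2}$, so $\ell_n\ge-1$ by (3.3). Bayes' formula concludes. ∎

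## 4. Least favourable directions and semiparametric results

### 4.1. Approximation of the efficient score

Let $\bar p=A1$ be the density of a curve under uniform shifts. Put
$$\|q\|_U^2=\int|q|^2/\bar p\,d\gamma,\qquad\omega=\bar p/p^0 .$$
Since $1/B\le g^0\le B$, also $1/B\le\omega\le B$. So $\|\cdot\|_U$ and $\|\cdot\|_F$ are equivalent, and $\langle q,q'\rangle_F=\langle\omega q,q'\rangle_U$.

The rotations $q\mapsto q(\cdot\bullet t)$ are unitary for $\|\cdot\|_U$. We say that $q$ has *spectrum in* $E\subset\mathbb Z$ if it lies in the closed sum of their eigenspaces with characters $e_j$, $j\in E$. Both $Ae_j$ and $\dot A_ve_j$ have spectrum $\{j\}$. Spectra add under multiplication by a bounded function.

After complexification, $\mathcal N$ has the $U$-orthogonal basis $(Ae_j)_{j\ne0}$. So the $U$-orthogonal projection $\mathsf P_U$ onto $\mathcal N$ does not enlarge spectra. Let $T$ be the restriction of $\mathsf P_U\omega$ to $\mathcal N$. It is self-adjoint for $\langle\cdot,\cdot\rangle_U$, and the normal equations for $\mathsf P_F$ give
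$$1/B\le T\le B,\qquad\mathsf P_F=T^{-1}\mathsf P_U\,\omega .$$

Set
$$D=\Big\lfloor\frac{\log n}{(\log\log n)^4}\Big\rfloor,\qquad k_0=\lceil4B^2\nu\log\log n\rceil,\qquad J=k_0^2D,\qquad\delta=D^{-\nu}.$$
Then $J!=n^{o(1)}$, and (2.1) implies
$$\delta R\sqrt d\longrightarrow0. \tag{4.1}$$

**Lemma 4.1.** *The operators $T^{-1}$ on $\mathcal N$ and $\mathsf P_F$ on $\mathbb H$ are each within $C\delta$, in operator norm, of an operator with values in $\mathcal N$ that enlarges spectra by at most $[-J,J]$.*

*Proof.* By Jackson's theorem, a real trigonometric polynomial $g_D$ of degree at most $D$ satisfies $\|g_D-g^0\|_\infty\le C\delta$. The function $Ag_D/\bar p$ has spectrum in $[-D,D]$. It is uniformly within $C\delta$ of $Ag^0/\bar p=1/\omega$.

The polynomial
$$Q(x)=\frac1{2B}\sum_{k<k_0}\Big(1-\frac x{2B}\Big)^k$$
is within $C(\log n)^{-\nu}$ of $1/x$ on $[1/(2B),2B]$. So $\omega_1=Q(Ag_D/\bar p)$ has spectrum in $[-k_0D,k_0D]$, and $\|\omega_1-\omega\|_\infty\le C\delta$.

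Let $T_1$ be the restriction of $\mathsf P_U\omega_1$ to $\mathcal N$. It is self-adjoint and within $C\delta$ of $T$. The required operators are $Q(T_1)$ and $Q(T_1)\mathsf P_U\omega_1$. ∎

We now single out the frequencies of $g$ on which the data are informative:
$$E_0=\{j:a_j\ge n^{-1/20}\},\qquad E_1=E_0+[-J,J],\qquad E_2=\{j:a_j\ge n^{-1/10}\}.$$
By (3.4) and (3.5), $a_j\ge n^{-1/20-o(1)}$ on $E_1$. Thus $0\in E_0\subset E_1\subset E_2\subset[-Km,Km]$.

A *move* is a pair $(v,h)$, where $v\in\mathbb R^d$ and $h$ is a real trigonometric polynomial with frequencies in $E_2$ and $\int hg^0=0$. Its *size* is $\|v\|+\|h\|_{L^2}$. Its effect on the density is
$$S(v,h)=\dot A_vg^0+A(hg^0).$$
The sum of the moduli of the coefficients of $h$ is at most $n^{o(1)}\|h\|_{L^2}$.

**Lemma 4.2.** *For real $u\in\mathcal N$ with spectrum in $E_1$, there is a move $(0,h)$, linear in $u$, such that*
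$$\|h\|_{L^2}\le n^{1/40+o(1)}\|u\|_F,\qquad\|A(hg^0)-u\|_F\le n^{-1/40+o(1)}\|u\|_F .$$

*Proof.* Write $u=A\mu$, where $\mu$ has frequencies in $E_1\setminus\{0\}$, and normalise $\|\mu\|_{L^2}=1$. Then $\|u\|_2\ge n^{-1/40-o(1)}$. By Lemma 3.1 the same bound holds for $\|u\|_F$.

The compression of the multiplication by $g^0$ to the frequencies $E_2$ is at least $1/B$. So there is a unique $h$ with frequencies in $E_2$ such that $hg^0-\mu$ has no frequency in $E_2$, and $\|h\|_{L^2}\le B$. Since $0\in E_2$, we have $\int hg^0=0$. Finally $\|A(hg^0-\mu)\|_2\le Cn^{-1/20}$, and Lemma 3.1 concludes. ∎

**Proposition 4.3.** *There is a linear map $v\mapsto h_v$ such that $(v,h_v)$ is a move of size at most $n^{1/30}\|\tilde q_v\|_F$, and*
$$\|S(v,h_v)-\tilde q_v\|_F\le C\delta\,\|\tilde q_v\|_F .$$

*Proof.* Each step below is linear in $v$, so assume $\|\tilde q_v\|_F=1$. Then $\|v\|\le n^{o(1)}$ by Lemma 3.4.

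Split $g^0=g'+g''$, where $g'$ collects the frequencies in $E_0$. Then $\|Ag''\|_2\le Bn^{-1/40}$. By Lemmas 3.1 and 3.3, $\|\dot A_vg''\|_F\le n^{-1/40+o(1)}\le\delta$.

Let $z=\dot A_vg'$ and $z_\perp=z-\mathsf P_Uz$. Both have spectrum in $E_0$. The norm of $z$ is only bounded by $n^{o(1)}$. However, $\|z_\perp\|_U$ is the distance from $z$ to $\mathcal N$, so it is at most $C$.

By Lemma 4.1, $\mathsf P_Fz_\perp$ is within $C\delta$ of some $u'\in\mathcal N$ with spectrum in $E_1$. Since $(1-\mathsf P_F)z=z_\perp-\mathsf P_Fz_\perp$, we obtain
$$\big\|\tilde q_v-\dot A_vg^0+(\mathsf P_Uz+u')\big\|_F\le C\delta .$$
Apply Lemma 4.2 to $u=-(\mathsf P_Uz+u')$, whose norm is at most $n^{o(1)}$. ∎

### 4.2. Gaussian limit for the shape

For a bounded function $\varphi$, let $G^\varphi=e^\varphi G/\int e^\varphi dG$. A move acts on the parameters by
$$\Phi(\theta,G)=\big(\theta+v/\sqrt n,\ G^{h/\sqrt n}\big).$$
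Composing two such maps corresponds to adding the moves.

If $G$ is a Dirichlet process, the law of $G^\varphi$ has density
$$e^{-\int\varphi\,d\alpha}\Big(\int e^{-\varphi}dG\Big)^{-|\alpha|} \tag{4.2}$$
with respect to the law of $G$ [TVY01]. Indeed, the gamma process $\eta$ has Laplace functional $\exp(-\int\log(1+u)\,d\alpha)$. So $e^\varphi\eta$ has density $\exp(-\int\varphi\,d\alpha-\int(e^{-\varphi}-1)\,d\eta)$, and integrating out the total mass gives (4.2). The logarithm of (4.2) is at most $2|\alpha|\|\varphi\|_\infty$ in absolute value.

**Proposition 4.4.** *Consider a move of size at most $n^{1/25}$, and suppose that $S=S(v,h)$ satisfies $\|S\|_F\le4R$. On $\mathcal U(5R)$, the map $\Phi$ changes the prior by a factor $1+o(1)$, and*
$$\|p_{\Phi(\theta,G)}-p_{\theta,G}-S/\sqrt n\|_F\le n^{-4/5}, \tag{4.3}$$
$$\ell_n(\Phi(\theta,G))-\ell_n(\theta,G)=W_n(S)-\sqrt n\langle S,p_{\theta,G}-p^0\rangle_F-\tfrac12\|S\|_F^2+O(n^{-1/6}). \tag{4.4}$$

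*Proof.* Put $v'=v/\sqrt n$ and $\varphi=h/\sqrt n$. The quantities $\|v'\|$, $\|\varphi\|_\infty$ and $\|\theta-\theta^0\|$ are all at most $\zeta=n^{-0.46+o(1)}$. So both vectors $\theta$ and $\theta+v'$ are interior to $\Theta$. The claim on the prior follows from (4.2) and the Lipschitz bound on $\log\pi$.

Taylor's formula gives, in $\mathbb H$,
$$p_{\Phi(\theta,G)}-p_{\theta,G}=\dot A_{v'}G+A(\varphi G)-\Big(\int\varphi\,dG\Big)AG+O(\zeta^2).$$
Let $\mu=G-g^0$. By Lemmas 3.3 and 3.4 and the definition of $E_2$,
$$\|\dot A_{v'}\mu\|_F+\|A(\varphi\mu)\|_F\le\zeta\,n^{1/20-1/2+o(1)} .$$
The same bound holds for $\int\varphi\,dG=\int A(\varphi\mu)\,d\gamma$. This proves (4.3).

Now apply (3.3) at both parameters and subtract. By Lemma 3.2, the error in (4.3) contributes at most $n^{-0.3+o(1)}$. This proves (4.4). ∎

**Proof of Theorem 2.2.** For $t\in\mathbb R^d$, take $v=I_K^{-1/2}t$. Write $\tilde q_t$, $S_t$ and $\Phi_t$ for $\tilde q_v$, $S(v,h_v)$ and the corresponding map. Thus $\|\tilde q_t\|_F=\|t\|$. Define $\Delta_n$ and $\theta^*$ by
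$$t\cdot\Delta_n=W_n(\tilde q_t),\qquad\theta^*=\theta^0+I_K^{-1/2}\Delta_n/\sqrt n .$$
Since $d=o(R^2)$, Markov's inequality shows that, with probability tending to one,
$$\|\Delta_n\|\le R,\qquad|W_n(S_t-\tilde q_t)|\le\delta R\|t\|\quad\text{for all }t .$$

*Step 1: new coordinates.* Every $(\theta,G)$ is uniquely of the form $\Phi_t(\theta^*,G')$, with $t=\sqrt n\,I_K^{1/2}(\theta-\theta^*)$.

Let $(\theta,G)\in\mathcal U(R)$. Projecting the linearisation of Lemma 3.4 orthogonally to $\mathcal N$ gives $\sqrt n\|I_K^{1/2}(\theta-\theta^0)\|\le R+o(1)$. So $\|t\|\le3R$, and then $(\theta^*,G')\in\mathcal U(5R)$ by (4.3). In these coordinates, $\mathcal U(R)$ is therefore contained in the product set
$$\mathcal E=\{\|t\|\le3R\}\times\{G':(\theta^*,G')\in\mathcal U(5R)\}.$$

*Step 2: the likelihood on $\mathcal E$.* Since $\tilde q_t\perp\mathcal N$, Lemma 3.4 gives
$$\sqrt n\langle\tilde q_t,p_{\theta^*,G'}-p^0\rangle_F=t\cdot\Delta_n+O(n^{-1/6}).$$
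Insert this in (4.4), and use Proposition 4.3 to replace $S_t$ by $\tilde q_t$. The linear terms cancel, and
$$\ell_n(\Phi_t(\theta^*,G'))=\ell_n(\theta^*,G')-\tfrac12\|t\|^2+O(\delta R\|t\|)+O(n^{-1/6}). \tag{4.5}$$

*Step 3: the posterior.* On $\mathcal E$, the prior of $(t,G')$ is proportional, up to a factor $1+o(1)$, to the product of Lebesgue measure and the Dirichlet law. This follows from (4.2), applied for each fixed $t$.

By (4.5), the posterior conditioned on $\mathcal E$ gives $t$ a density proportional to
$$1_{\|t\|\le3R}\,\exp\big(-\tfrac12\|t\|^2+O(\delta R\|t\|)+o(1)\big).$$
Now $\mathbb P(\|Z\|>3R)\to0$, and $\mathbb Ee^{C\delta R\|Z\|}\to1$ by (4.1). So this law is within $o(1)$ of that of $Z$ in total variation. By Theorem 2.1, the conditioning on $\mathcal E$ is negligible.

*Step 4: the maximiser.* Let $\hat t$ be the first coordinate of $(\hat\theta,\hat G)\in\mathcal U(R)$. The likelihood there is at least its value at $t=0$ with the same $G'$. So (4.5) gives
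$$\|\hat t\|\le C(\delta R+n^{-1/12})=o(d^{-1/4}).$$
We may therefore centre at $\hat\theta$ in place of $\theta^*$, which proves (i).

*Step 5: the sampling law.* We use two facts, both uniform over convex sets.

- The normal approximation to a normalised sum of i.i.d. centred vectors $X_i$ with identity covariance has error at most $Cd^{1/4}\mathbb E\|X_1\|^3/\sqrt n$ [Ben03].
- The $\varepsilon$-neighbourhood of the boundary has Gaussian measure at most $Cd^{1/4}\varepsilon$ [Bal93].

Let $X_i$ be the vector representing the linear form $t\mapsto(S_t/p^0)(Y_i)$. It is centred, and its covariance $\Sigma$ is within $C\delta$ of the identity. By Lemma 3.1, $\mathbb E\|X_1\|^3\le n^{o(1)}$. Moreover $\Sigma^{-1/2}n^{-1/2}\sum_iX_i$ differs from $\Delta_n$ by $O_P(\delta\sqrt d)=o_P(d^{-1/4})$. Since $\sqrt n\,I_K^{1/2}(\hat\theta-\theta^0)=\Delta_n+\hat t$, (ii) follows.

For (iii), let $F_n$ be the distribution function of $\|I_K^{-1/2}Z/\sqrt n\|_{(n)}$, which is continuous. By (i), $F_n(r_n)\to1-\beta$ in probability. By (ii), the distribution function of $\|\theta^0-\hat\theta\|_{(n)}$ is uniformly within $o(1)$ of $F_n$. ∎

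### 4.3. Fourier coefficients of $f^0$ and $g^0$

**Proof of Theorem 2.3.** Differentiating (3.6) shows that, for fixed $k$ and $j$ and $\mu(\mathbb T)=0$,
$$|v_k|+|c_j(\mu)|\le C_{k,j}\|\dot A_vg^0+A\mu\|_F. \tag{4.6}$$
So $V_K\le C$. A fixed choice of $(v,\mu)$ in (2.2) gives $V_K\ge1/C$. Discarding coordinates decreases Fisher information, so $V_K$ is nonincreasing in $K$.

Let $\tilde\chi$ represent the linear form $\dot A_vg^0+A\mu\mapsto\lambda(v)+\int\phi\,d\mu$ on the space $\{\tilde q_v\}\oplus\mathcal N$. Then $\|\tilde\chi\|_F^2=V_K$. Write $\tilde\chi=\tilde q_v+u$ with $u\in\mathcal N$. For $\mu(\mathbb T)=0$,
$$\langle Tu,A\mu\rangle_U=\langle u,A\mu\rangle_F=\int\phi\,d\mu .$$
Hence $Tu$ has spectrum in $[-\deg\phi,\deg\phi]\subset E_0$. Apply Lemmas 4.1 and 4.2 to $u=T^{-1}(Tu)$, and Proposition 4.3 to $\tilde q_v$. This gives a move of size at most $Cn^{1/30}$ with $\|S-\tilde\chi\|_F\le C\delta$.

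Put $X=\sqrt n(\chi-\chi^0)-W_n(\tilde\chi)$. By Lemma 3.4, on $\mathcal U(2R)$,
$$\sqrt n(\chi-\chi^0)=\sqrt n\langle\tilde\chi,p_{\theta,G}-p^0\rangle_F+o(1).$$
Fix $s\in\mathbb R$, and let $\Phi_s$ correspond to $s$ times the move. By (4.4) and (4.1), uniformly on $\mathcal U(2R)$,
$$\ell_n\circ\Phi_s-\ell_n=-sX-s^2V_K/2+o_P(1). \tag{4.7}$$
By (4.3), $\Phi_s\mathcal U(2R)\supset\mathcal U(R)$. A change of variables therefore gives
$$\int_{\mathcal U(2R)}e^{-sX-s^2V_K/2}\,d\Pi(\cdot\mid Y)=(1+o_P(1))\,\Pi(\Phi_s\mathcal U(2R)\mid Y)\longrightarrow1 .$$
Convergence of these Laplace transforms shows that $X/\sqrt{V_K}$ is asymptotically standard normal under the posterior.

At $(\hat\theta,\hat G)$, the left side of (4.7) is nonpositive for every $s$. Taking $s$ small and of either sign gives $X=o_P(1)$ there. That is,
$$\sqrt n(\hat\chi-\chi^0)=W_n(\tilde\chi)+o_P(1).$$
Finally $W_n(\tilde\chi)=W_n(S)+o_P(1)$, and Lyapunov's theorem applies to $S/p^0$ by Lemma 3.1. The argument is valid along any sequence of points of $\mathcal C$, which gives uniformity. ∎

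### 4.4. Other compact groups

**Proof of Theorem 2.4.** Rescale so that $\sigma^2=1/2$. Take $B$ large, and set $R=(\log n)^{(1+\dim\Gamma)/2}$. Then (4.1) holds. Lemmas 3.1 and 3.2 and formula (4.2) do not involve the group. We now replace each argument that used the circle.

*Polynomials on the group.* Let $\mathcal P_l$ be the space of polynomials of degree at most $l$ in the entries of $\tau\in\Gamma$. It is a sum of isotypic components of $L^2(\Gamma)$, and $\dim\mathcal P_l\le Cl^{\dim\Gamma}$. The Hermite components of degree at most $l$ of $A\mu$ and $\dot A_v\mu$ depend only on the restriction of $\mu$ to $\mathcal P_l$. So if $\mu$ annihilates $\mathcal P_l$ and $\|v\|\le1$, then by (3.1) and (3.2),
$$\|A\mu\|_F+\|\dot A_v\mu\|_F\le C^l|\mu|/\sqrt{l!}. \tag{4.8}$$
With $l=m$, this replaces (3.4) in the proof of Theorem 2.1. The dimension and the number $N$ of atoms become $O(m^{\dim\Gamma})$, and still $N\log n=o(R^2)$.

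*Identification.* Invariant polynomials separate orbits. Their differentials at $\theta^0$ span the normal space to the orbit. Indeed, this is true of smooth invariant functions because the stabiliser is trivial, and these can be approximated in $C^1$ by polynomials and then averaged.

Hence some invariant polynomial map $\Psi$ satisfies $\|\Psi(\theta)-\Psi(\theta^0)\|\ge c\|\theta-\theta^0\|$ on $\Theta$. Also $\mu(\Gamma)\Psi(\theta)=\int\psi\,p_{\theta,\mu}\,d\gamma$ for a polynomial $\psi$. This replaces (3.6), and gives $\|v\|\le C\|\tilde q_v\|_F$.

*Multipliers.* The functions $\tau\mapsto Q(\tau\theta^0)$, with $Q$ a polynomial, are dense in $C(\Gamma)$ by Stone–Weierstrass. They are stable under isotypic projections, so they contain every isotypic component. In particular, the entries of $\tau$ are polynomials of some degree $l_0$ in $\tau\theta^0$.

Let $x=\langle\tau\theta^0,\tau'\theta^0\rangle$ and $\mathsf k=e^{2x}$, so that $\|A\mu\|_2^2=\iint\mathsf k\,d\mu\,d\mu$. Let $\mathsf r_l$ be the reproducing kernel of $\mathcal P_l$ in $L^2(\Gamma)$. Write $\ll$ for the order of positive semidefinite kernels. By Schur's product theorem,
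$$\mathsf r_l\ll(M+1)^l\big(1+\operatorname{tr}\tau^\top\tau'\big)^l\ll C^l(1+x)^{l_0l}\ll\Lambda_l^2\,\mathsf k,\qquad\Lambda_l=(Cl)^{Cl}.$$
The first inequality holds because each irreducible representation occurring in $\mathcal P_l$ has dimension at most $(M+1)^l$, and its character appears at least once in $(1+\operatorname{tr})^l$.

For $h\in\mathcal P_l$ we have $h\otimes h\ll\|h\|_{L^2}^2\mathsf r_l$. Expanding $\mathsf k^2$ as in (3.5), we deduce
$$\|h\|_{L^2}\le\Lambda_l\|Ah\|_2,\qquad\|A(h\mu)\|_2^2\le\Lambda_l^2\|h\|_{L^2}^2\big(2^m\|A\mu\|_2^2+n^{-19}|\mu|^2\big). \tag{4.9}$$
The second bound replaces the first claim of Lemma 3.3. The second claim of that lemma follows, because the coordinates of $\tau v$ lie in $\mathcal P_1$. Lemma 3.4 follows in turn.

*Moves.* Spectra now refer to isotypic components. We have $\mathcal P_l\mathcal P_{l'}\subset\mathcal P_{l+l'}$. Jackson's theorem, applied to a $C^\nu$ extension of $g^0$ to a cube of matrices, provides $g_D\in\mathcal P_D$. So Lemma 4.1 holds with the same proof.

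Take $E_0$, $E_1$ and $E_2$ to be the spectra of $\mathcal P_J$, $\mathcal P_{2J}$ and $\mathcal P_{\lfloor\varepsilon m\rfloor}$. Choose $\varepsilon>0$ so small that $\Lambda_{\lfloor\varepsilon m\rfloor}\le n^{1/20}$. Note that $\Lambda_{2J}=n^{o(1)}$.

By (4.8) and (4.9), the proof of Lemma 4.2 gives the factors $n^{o(1)}$ and $n^{-c}$ for some $c>0$. In Proposition 4.3, (4.8) gives $\|\dot A_vg''\|_F\le C^J/\sqrt{J!}\le\delta$. Proposition 4.4 and the proof of Theorem 2.2 then apply without change. ∎

## 5. Lower bound from a frequentist point of view

**Proof of Theorem 2.5(i).**

*Lower bound.* Fix $\varepsilon>0$. Choose $K\ge K_0$ so large that the truncation $f_K$ of $f^0$ is within $\varepsilon/2$ of $f^0$. Let $v\in\mathbb R^d$, and let $\mu$ be a real trigonometric polynomial of mean zero. The path $(f_K+tv,\ g^0+t\mu)$ stays in $\mathcal O_\varepsilon$ for small $t$.

Along this path the frequencies above $K$ are pure noise. So the whole curves form a regular parametric model with Fisher information $\|\dot A_vg^0+A\mu\|_F^2$. The local asymptotic minimax theorem [vdV98, Theorem 8.11] bounds the risk below by the integral of $w$ under the centred normal law whose variance is the ratio in (2.2). Trigonometric polynomials suffice in the supremum (2.2), and $V_K\ge V$. This proves the lower bound.

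*Upper bound.* For fixed $K$ and large $n$, $V_{K_n}\le V_K$ on $\mathcal C$. By the uniformity in Theorem 2.3, it is enough to show that each $V_K$ is upper semicontinuous at $(f^0,g^0)$.

Let $(f_l,g_l)\to(f^0,g^0)$ in $\mathcal C$, with mixture densities $p_l$. Choose directions $(v_l,\mu_l)$ that attain (2.2) up to $1/l$. Normalise them so that the corresponding derivatives $q_l$ of $p_l$ satisfy $\int q_l^2/p_l\,d\gamma=1$.

By (4.6), $v_l$ and each Fourier coefficient of $\mu_l$ are bounded. Along a subsequence they converge, and $q_l/\sqrt{p_l}$ converges weakly in $L^2(\gamma)$. Since $\sqrt{p_l}\to\sqrt{p^0}$ in $L^2(\gamma)$, the $q_l$ converge weakly in $L^1(\gamma)$ to some $q$ with $\|q\|_F\le1$.

Passing to the limit in each eigenspace of the rotations gives
$$q=\dot A_vg^0+\sum_{j\ne0}\hat\mu_jAe_j,$$
where $v$ and the $\hat\mu_j$ are the limits above. The series is $U$-orthogonal, so it converges in $\mathbb H$. Its partial sums are admissible in (2.2), and the numerator involves finitely many coefficients. Hence $\limsup_lV_K(f_l,g_l)\le V_K(f^0,g^0)$. ∎

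**Proof of Theorem 2.5(ii).** Here $p^0=\bar p\ge e^{-1}$ by Jensen's inequality, and
$$a_K=\sum_{l\ge0}\frac1{l!\,(l+K)!}\le\frac e{K!}.$$
Let $v$ be the unit vector with $v_K=1$. Then $\dot A_vg^0=2\Re(\bar y_KAe_K)$, and $Ae_K$ depends only on $y_1$. So $v^\top I_Kv\le4e^2/K!$, and
$$n^{-1}v^\top I_K^{-1}v\ge\frac{K!}{4e^2n}\longrightarrow\infty .$$
A Gaussian law with covariance $n^{-1}I_K^{-1}$ therefore gives vanishing mass to the bounded set $\Theta$, which carries the posterior. ∎

## 6. Concluding remarks

The logarithmic rates of [BG13b] and the Gaussian limits above are compatible. Each Fourier coefficient is estimable at rate $\sqrt n$, but its variance can grow like the factorial of its frequency. Theorem 2.2 describes the posterior on all frequencies of smaller order than the point where this variance becomes comparable to $n$. If $f^0$ has Sobolev smoothness $s$, the $L^2$ error on the whole shape still contains the truncation term $K^{-s}$, and our bands do not cover that term.

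Three extensions are not proved here.

- The truncation level of our prior is deterministic. The random truncation of [BG13a] may select many more frequencies.
- We need $g^0$ to be bounded below, since the proof compares the model with that of uniform shifts.
- With the tomographic projections of cryo-electron microscopy, the group no longer acts on the observations. Lemma 4.1 would then need a different proof.
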